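\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

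\begin{document}

\title{The error bound for time-varying balanced truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error of balanced truncation of a time-varying linear system by the sizes of its Hankel singular values, independently of the time horizon and of how these values oscillate. The bound is optimal up to an absolute factor.
\end{abstract}

\maketitle

\section{Introduction and main results}

Our main theorem is an error bound for balanced truncation that holds for arbitrary time-varying linear systems. Balanced truncation \cite{Moore} is the standard way to replace a linear system by one with fewer states. In the time-invariant case it is justified by the theorem of Enns \cite{Enns} and Glover \cite{Glover} (see \cite{AF} for discrete time): the error in the operator norm is at most twice the sum of the discarded Hankel singular values.

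The method was extended to time-varying systems in 1983 in \cite{SSV} and \cite{VK}. Error bounds came later, in \cite{LO}, \cite{Varga} for periodic systems and in the papers of Lall and Beck \cite{LB} and of Sandberg and Rantzer \cite{SR} for general ones; see also \cite{WGG}, \cite{FD}. These bounds reproduce the classical one when the discarded singular values are monotone in time. Otherwise they pay for every time step or for every oscillation, so they grow with the period or the horizon and are typically infinite on an infinite time interval. To our knowledge it has been open whether this growth can be removed, even at the price of a constant depending on the number of states. The approximation theorem of Dewilde and van der Veen \cite{DV} has no such growth, but it measures the error in the weaker Hankel norm.

We show that the growth can be removed, with no hypothesis on the time dependence. If the discarded singular values do not exceed $\gamma$, then the error is at most an absolute constant times
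\[
\sup_t\sum_i \min\bigl\{\sigma_i(t),\ \gamma^2/\sigma_i(t)\bigr\},
\]
where the sum runs over all singular values at time $t$, including the retained ones. We prove that their contribution is really present. Thus no bound in terms of the sizes of the discarded values alone can hold for time-varying balanced truncation. Finally, we construct a different reduced model for which such a bound does hold.

The known proofs use a Lyapunov function that contains a discarded singular value as a coefficient, and each oscillation of this coefficient costs a factor. We need one Lyapunov function that serves all values below $\gamma$ at once. It comes from the argument of Culiuc and Treil \cite{CT} for the matrix weighted Carleson embedding theorem. There is a family of Bellman functions depending on a parameter, and the quantity to be estimated corresponds to an endpoint of the parameter range. The increments of the family are nonnegative \emph{rational} functions of the parameter, which allows one to extrapolate to the endpoint.

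\subsection{Setup}
\subsubsection{Time-varying systems}
Let $\F=\R$ or $\C$. We consider systems
\begin{equation}\label{sys}
x_{t+1}=A_tx_t+B_tu_t,\qquad y_t=C_tx_t+D_tu_t,\qquad t\in\Z .
\end{equation}
The state $x_t$ lies in $\F^{n_t}$, $0\le n_t<\infty$. The input $u_t$ and the output $y_t$ lie in Hilbert spaces $U_t$ and $Y_t$, and each coefficient is a bounded operator. No uniformity in $t$ is assumed. For a finitely supported input $u$ we start from the zero state and write $y=Tu$. Then $T$ is a block lower triangular matrix, and $\|T\|$ denotes its $\ell^2\to\ell^2$ norm.

For a block matrix $X$, the \emph{Hankel operator} $H_t(X)$ is the submatrix formed by the rows with index $\ge t$ and the columns with index $<t$. We call $\rank H_t(T)$ the \emph{order} of $T$ at time $t$. We have $H_t(T)=\cO_t\cR_t$, where $\cR_t$ takes the past input to the state $x_t$, and $\cO_t$ takes $x_t$ to the future output produced with zero input.

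\subsubsection{Balancing and truncation}
The system is \emph{balanced} if we are given matrices $\Sigma_t=\diag(\sigma_1(t),\dots,\sigma_{n_t}(t))$, $\sigma_1(t)\ge\dots\ge\sigma_{n_t}(t)>0$, such that
\begin{equation}\label{bal}
A_t\Sigma_tA_t^*+B_tB_t^*\le\Sigma_{t+1},\qquad A_t^*\Sigma_{t+1}A_t+C_t^*C_t\le\Sigma_t .
\end{equation}
We put $\sigma_i(t)=0$ for $i>n_t$. The system is \emph{exactly balanced} if $\cR_t\cR_t^*=\cO_t^*\cO_t=\Sigma_t$. In that case \eqref{bal} holds with equalities, and $\sigma_i(t)$ are the singular values of $H_t(T)$. Every lower triangular $T$ whose Hankel operators are bounded and of finite rank has an exactly balanced realization; it is read off from their singular value decompositions \cite{DVbook}.

Given $r_t\le n_t$, let $\Pi_t$ be the projection onto the first $r_t$ coordinates of $\F^{n_t}$. The \emph{balanced truncation} is the system
\[
\wh x_{t+1}=\Pi_{t+1}(A_t\wh x_t+B_tu_t),\qquad \wh y_t=C_t\wh x_t+D_tu_t ,
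\]
and we write $\wh y=\wh Tu$. It has $r_t$ states at time $t$.

\subsection{Main results}

\begin{thm}\label{main}
Consider a balanced system and its truncation. Let $\gamma>0$ and $\nu\ge1$ be such that for all $t$
\[
\sigma_{r_t+1}(t)\le\gamma,\qquad \sum_{i=1}^{n_t}\frac{2\gamma\sigma_i(t)}{\gamma^2+\sigma_i(t)^2}\le\nu .
\]
Then $\|T-\wh T\|\le 12\,\nu\gamma$.
\end{thm}

If $\gamma=\sup_t\sigma_{r_t+1}(t)\in(0,\infty)$, the supremum of the sums above is automatically at least $1$, and we obtain
\begin{equation}\label{main2}
\|T-\wh T\|\le 24\sup_t\sum_{i=1}^{n_t}\min\Bigl\{\sigma_i(t),\frac{\gamma^2}{\sigma_i(t)}\Bigr\}.
\end{equation}
For an exactly balanced system, every operator of order at most $r_t$ at each time $t$ is at distance at least this $\gamma$ from $T$. So if $n_t\le n$, balanced truncation is within a factor $12n$ of the best possible approximation. If $\sigma_{i+1}(t)\le q\sigma_i(t)$ for all $i,t$, where $q<1$, it is within a factor $48/(1-q)$, whatever the number of states.

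Since inequalities are allowed in \eqref{bal}, the theorem applies along each trajectory of a parameter-varying or switched system with parameter-dependent Gramians. It also holds in continuous time; see Section \ref{s:cont}.

The next theorem shows that the retained singular values cannot be omitted from \eqref{main2}.

\begin{thm}\label{sharp}
Let $\alpha_1>\dots>\alpha_r>1$ and $\varepsilon>0$. There is a periodic exactly balanced system with scalar input and output such that for all $t$
\[
r\le n_t\le r+1,\qquad |\sigma_i(t)-\alpha_i|<\varepsilon\quad(i\le r),\qquad \sigma_{r+1}(t)\le1,
\]
and whose truncation to $r$ states satisfies
\[
\|T-\wh T\|\ge\frac1{40}\Bigl(1+\sum_{i=1}^r\frac1{\alpha_i}\Bigr).
\]
\end{thm}

Taking many $\alpha_i$ in $[2,3]$, we see that removing a single state of size at most $1$, well separated from the others, can cause an arbitrarily large error. This is a defect of the truncation procedure, and better reduced models exist.

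\begin{thm}\label{tail}
Let $T$ be given by an exactly balanced system with finite-dimensional spaces $U_t$, $Y_t$.
\begin{enumerate}
\item For every $\gamma>0$ there is a lower triangular $S$, whose order at each time $t$ is at most $\#\{i:\sigma_i(t)>\gamma\}$, such that
\[
\|T-S\|\le\gamma+2\sup_t\sum_{i:\,\sigma_i(t)\le\gamma}\sigma_i(t).
\]
\item For every integer $r\ge0$ there is a lower triangular $S$, of order at most $r$ at all times, such that
\[
\|T-S\|\le70\sum_{i>r}\sup_t\sigma_i(t).
\]
\end{enumerate}
\end{thm}

We do not claim that the numerical constants are best possible, nor that $S$ is periodic when $T$ is.

\subsection*{Sources of the ideas}
The use of a Bellman function with a parameter, followed by an estimate of rational functions in a half-plane, is taken from \cite{CT}. There the idea is credited to F.~Nazarov and traced back to \cite{NPTV}. Working with the sum and the difference of the two states is the device used in \cite{SR}. Apart from its estimate of the upper triangular part, Lemma \ref{l:aak} is the theorem of \cite{DV}, and that estimate is the time-varying analogue of one in \cite{Glover}. Our proof of this lemma uses indefinite inner products in the manner of \cite{BH}.

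\section{Proof of the main result}

\subsection{First reductions}
Dividing $B_t$ and $C_t$ by $\sqrt\gamma$, and $D_t$ and $\Sigma_t$ by $\gamma$, preserves \eqref{bal} and divides $T$ and $\wh T$ by $\gamma$. So it is enough to treat $\gamma=1$.

\subsubsection{Continuous time}\label{s:cont}
Let $\dot x=Ax+Bu$, $y=Cx+Du$, where the coefficients are continuous matrix functions on $\R$. Let $\Sigma$ be a diagonal positive definite $C^1$ function with
\[
A\Sigma+\Sigma A^*+BB^*\le\dot\Sigma,\qquad A^*\Sigma+\Sigma A+C^*C\le-\dot\Sigma .
\]
The truncation is $\dot{\wh x}=\Pi(A\wh x+Bu)$, $\wh y=C\wh x+Du$, where $\Pi$ keeps the first $r$ coordinates. Theorem \ref{main} for this system follows from the discrete case.

Indeed, fix $\delta>0$ and regard the restrictions of $u$ and $y$ to $[j\delta,(j+1)\delta)$, with their $L^2$ norms, as the input and the output at time $j$. Integrating the two differential inequalities gives \eqref{bal} for the matrices $\Sigma(j\delta)$. The truncation of the sampled system follows the full equation between the sampling times and applies $\Pi$ at these times. For a continuous compactly supported $u$ its states satisfy
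\[
\wh x_{j+1}=\wh x_j+\delta\,\Pi\bigl(A(j\delta)\wh x_j+B(j\delta)u(j\delta)\bigr)+o(\delta)(1+\|\wh x_j\|)
\]
uniformly on bounded time intervals. This is Euler's scheme for the truncated equation. So the outputs converge to $\wh y$ locally uniformly as $\delta\to0$, and Fatou's lemma gives the estimate.

\subsection{The Bellman functions}
For $s\ge0$ and $x\in\F^{n_t}$ define
\[
\cB_s(t,x)=\bigl\La(\Sigma_t+s\Sigma_t^{-1})^{-1}x,x\bigr\Ra=\La g_s(\Sigma_t)x,x\Ra,
\qquad g_s(\lambda)=\frac{\lambda}{\lambda^2+s}.
\]
These functions are nonnegative and satisfy the following inequality.

\begin{lm}\label{l:key}
For all $s\ge0$, $x\in\F^{n_t}$ and $u\in U_t$,
\begin{equation}\label{key}
\cB_s(t+1,A_tx+B_tu)\le\cB_s(t,x)+\|u\|^2 .
\end{equation}
\end{lm}

For $v\in\F^{n_t}$ let $\mu=\mu_{t,v}$ be the real (signed) measure defined by
\[
\int f\,\dd\mu=\La f(\Sigma_t)v,v\Ra-\La f(\Sigma_{t+1})A_tv,A_tv\Ra .
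\]
It is supported on the set $\Lambda_t$ of diagonal entries of $\Sigma_t$ and $\Sigma_{t+1}$. By \eqref{key} with $u=0$ and by \eqref{bal},
\begin{equation}\label{mu}
\int g_s\,\dd\mu\ge0\quad\text{for all }s\ge0,\qquad\quad \|C_tv\|^2\le\int\lambda\,\dd\mu(\lambda).
\end{equation}

\subsection{From the Bellman functions to the error bound}
By \eqref{mu}, the output is controlled by the function $\lambda=\lim_{s\to\infty}sg_s(\lambda)$. However, multiplying \eqref{key} by $s$ multiplies the cost of the input by $s$, so we can only afford averages of $g_s$ over a finite measure. The next lemma says that such an average can replace the function $\lambda$ on the interval $(0,1]$, which contains the discarded values.

Put $N=2\nu\ge2$ and $b(z)=(z-1)/(z+1)$. Define
\[
p(\lambda)=\begin{cases}\lambda,&0<\lambda\le1,\\ \lambda\bigl(1-b(\lambda)^N\bigr)^2,&\lambda>1,\end{cases}
\]
and
\[
\rho(\omega)=\min\Bigl\{4|\omega|,\frac{8N^3}{\omega^2}\Bigr\}+\frac6{1+\omega^2},\qquad
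k(\lambda)=\frac1\pi\int_\R g_{\omega^2}(\lambda)\rho(\omega)\,\dd\omega .
\]

\begin{lm}\label{l:extrap}
Let $\mu$ be a real measure on a finite set $\Lambda\subset(0,\infty)$ with $\sum_{\lambda\in\Lambda}2\lambda/(1+\lambda^2)\le N$. If $\int g_s\,\dd\mu\ge0$ for all $s\ge0$, then
\[
\int p\,\dd\mu\le\int k\,\dd\mu .
\]
\end{lm}

Set $h(\lambda)=\lambda-p(\lambda)$. Then $h\ge0$, and $h=0$ on $(0,1]$. Lemma \ref{l:extrap} applies to $\mu_{t,v}$, and together with \eqref{mu} it gives
\begin{equation}\label{out}
\|C_tv\|^2+\La(k+h)(\Sigma_{t+1})A_tv,A_tv\Ra\le\La(k+h)(\Sigma_t)v,v\Ra .
\end{equation}
Since $N\ge2$, we have
\[
\frac1\pi\int_\R\rho\,\dd\omega=\frac{12\cdot2^{2/3}}\pi N^2+6\le8N^2 .
\]
So integrating \eqref{key} yields
\begin{equation}\label{in}
\La k(\Sigma_{t+1})(A_tv+B_tu),A_tv+B_tu\Ra\le\La k(\Sigma_t)v,v\Ra+8N^2\|u\|^2 .
\end{equation}

Now define, for a pair of states,
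\[
V_t(x,\xi)=\La(k+h)(\Sigma_t)(x-\xi),x-\xi\Ra+\La k(\Sigma_t)(x+\xi),x+\xi\Ra\ge0 .
\]
If $i>r_t$, then $h(\sigma_i(t))=0$, so the $i$th coordinate contributes exactly $2k(\sigma_i(t))(|x_i|^2+|\xi_i|^2)$. Consequently
\begin{equation}\label{chop}
V_t(x,\Pi_t\xi)\le V_t(x,\xi).
\end{equation}

Feed the same finitely supported input to the system and to its truncation, and put $\xi=A_t\wh x_t+B_tu_t$. Then
\begin{gather*}
x_{t+1}-\xi=A_t(x_t-\wh x_t),\qquad x_{t+1}+\xi=A_t(x_t+\wh x_t)+B_t(2u_t),\\
y_t-\wh y_t=C_t(x_t-\wh x_t),\qquad \wh x_{t+1}=\Pi_{t+1}\xi .
\end{gather*}
Apply \eqref{out} to the difference of the states, \eqref{in} to their sum, and \eqref{chop} at time $t+1$. We get
\[
\|y_t-\wh y_t\|^2+V_{t+1}(x_{t+1},\wh x_{t+1})\le V_t(x_t,\wh x_t)+32N^2\|u_t\|^2 .
\]
Both states are initially zero, so summation in $t$ gives $\|y-\wh y\|^2\le128\nu^2\|u\|^2$. This proves Theorem \ref{main}, once Lemmas \ref{l:key} and \ref{l:extrap} are verified. \hfill\qed

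\subsection{Verifying the lemmas}

\begin{proof}[Proof of Lemma \ref{l:key}]
By \eqref{bal}, the matrix $\Sigma_{t+1}^{1/2}A_t\Sigma_t^{-1/2}$ is a contraction. So is its adjoint, which means that $A_t\Sigma_t^{-1}A_t^*\le\Sigma_{t+1}^{-1}$. Hence $Z_t=\Sigma_t+s\Sigma_t^{-1}$ satisfies $A_tZ_tA_t^*+B_tB_t^*\le Z_{t+1}$. In other words, the row $Z_{t+1}^{-1/2}(A_tZ_t^{1/2},\,B_t)$ is a contraction. Applying it to $(Z_t^{-1/2}x,u)$ gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:extrap}]
The rational function
\[
R(z)=\int\frac{\lambda}{\lambda^2-z^2}\,\dd\mu(\lambda)
\]
is nonnegative on the imaginary axis. The semicircle $\Gamma=\{|z|=1,\ \re z>0\}$ divides the right half-plane into an inner and an outer part. Extend $p$ to the inner part by $p_-(z)=z$, and to the outer part by $p_+(z)=z(1-b(z)^N)^2$. We use the principal branch of the power, which is possible because $\re b>0$ in the outer part. Note that $p_+(z)=O(1/|z|)$ at infinity.

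The residue of $\lambda/(\lambda^2-z^2)$ at $z=\lambda$ is $-1/2$. Applying the residue theorem in each of the two parts, with $\Gamma$ oriented from $-i$ to $i$, we obtain
\begin{equation}\label{res}
\int p\,\dd\mu=\frac1\pi\int_\R p(i\omega)R(i\omega)\,\dd\omega+\frac1{\pi i}\int_\Gamma(p_+-p_-)R\,\dd z .
\end{equation}
More precisely, this proves \eqref{res} for a point mass at $\lambda\ne1$. On $\Gamma$ we have
\[
|p_+-p_-|=|2b^N-b^{2N}|\le3|b|^N ,
\]
so the case $\lambda=1$ follows by dominated convergence, and the general case by linearity.

We first consider the imaginary axis. For $|\omega|<1$ we have $\re p(i\omega)=0$. For $\omega>1$ we have $b(i\omega)=e^{i\varphi}$, where $0<\varphi=2\arctan(1/\omega)\le2/\omega$. Therefore
\begin{equation}\label{axis}
\re p(i\omega)=4\omega\sin^2(N\varphi/2)\sin(N\varphi)\le\min\{4|\omega|,\,8N^3/\omega^2\}.
\end{equation}
The same bound holds for $\omega<-1$ by conjugation.

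We now turn to $\Gamma$. Let $\Theta(z)=\prod_{\lambda\in\Lambda}(z-\lambda)/(z+\lambda)$ and $a_\lambda=2\lambda/(1+\lambda^2)\le1$. For $z=e^{i\theta}\in\Gamma$, $z\ne1$, the convexity of $\artanh$ on $[0,1)$ gives
\[
-\log\Bigl|\frac{z-\lambda}{z+\lambda}\Bigr|=\artanh(a_\lambda\cos\theta)\le a_\lambda\artanh(\cos\theta)=-a_\lambda\log|b(z)| .
\]
Summing over $\Lambda$, we see that $|b|^N\le|\Theta|$ on $\Gamma$.

The function $\Theta R$ is bounded and analytic in the right half-plane, and its modulus on the imaginary axis equals $R$. The map $\zeta=b(z)$ takes the half-plane onto the unit disc and $\Gamma$ onto a diameter. We have $|\dd z|\le2|\dd\zeta|$ on $\Gamma$, and $|\dd\zeta|=2\,\dd\omega/(1+\omega^2)$ on the imaginary axis. The Fej\'er--Riesz inequality \cite[Theorem 3.13]{Duren} says that the integral of the modulus of an $H^1$ function along a diameter is at most half of its integral along the unit circle. Hence
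\begin{equation}\label{arc}
\int_\Gamma|p_+-p_-|\,|R|\,|\dd z|\le3\int_\Gamma|\Theta R|\,|\dd z|\le6\int_\R\frac{R(i\omega)}{1+\omega^2}\,\dd\omega .
\end{equation}
Taking real parts in \eqref{res} and using \eqref{axis}, \eqref{arc} and $R(i\omega)\ge0$, we conclude that
\[
\int p\,\dd\mu\le\frac1\pi\int_\R\rho(\omega)R(i\omega)\,\dd\omega=\int k\,\dd\mu . \qedhere
\]
\end{proof}

\section{Sharpness of the estimate}

In this section we prove Theorem \ref{sharp}. The example is a slow time-invariant system connected in parallel with a one-step delay whose gain is periodic.

\subsection{The system}
Let $\Sigma=\diag(\alpha_1,\dots,\alpha_r)$, let $\1\in\R^r$ be the column of ones, and let $K=\bigl((\alpha_i+\alpha_l)^{-1}\bigr)_{i,l=1}^r$. The matrix $K$ is positive definite, and $K\Sigma+\Sigma K=\1\1^*$. For small $\eta>0$ put
\[
A=(\I+\eta^2K/2)^{-1}(\I-\eta^2K/2),\qquad B=\eta(\I+\eta^2K/2)^{-1}\1 .
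\]
Then $A=A^*$, $\|A\|<1$ and $A\Sigma A+BB^*=\Sigma$.

Let $\kappa=\sum_i1/\alpha_i$ and $m=1+\lfloor\kappa/4\rfloor$. Define $\gamma_j=(m+j)/(2m)$ for $1\le j\le m$, and extend this sequence periodically. Set
\[
M_j=\begin{pmatrix}A&B\\B^*&\gamma_j\end{pmatrix},\qquad W=\begin{pmatrix}\Sigma^{1/2}&0\\0&1\end{pmatrix}.
\]
As $\eta\to0$, the symmetric matrix $WM_jW$ tends to $\diag(\Sigma,\gamma_j)$. So for small $\eta$ we can write $WM_jW=O_j\Delta_jO_j^*$, where $O_j$ is orthogonal and $\Delta_j$ is diagonal with positive decreasing entries. Define $\Sigma_{2j}=\Sigma$, $\Sigma_{2j+1}=\Delta_j$, and
\[
(A_{2j},\,B_{2j})=\Delta_j^{1/2}O_j^*W^{-1},\qquad A_{2j+1}=A_{2j}^*,\qquad C_{2j+1}=B_{2j}^* .
\]
The remaining coefficients are zero. Thus $(x_{2j+2},y_{2j+1})=M_j(x_{2j},u_{2j})$.

Clearly $A_{2j}\Sigma A_{2j}^*+B_{2j}B_{2j}^*=\Delta_j$. The matrix $A_{2j}^*\Delta_jA_{2j}$ is the upper left block of $M_jW^2M_j$, which is $A\Sigma A+BB^*=\Sigma$. These two identities give \eqref{bal}, with equalities, at both even and odd times. Iterating them and using $\|A\|<1$, we see that the system is exactly balanced. The first $r$ entries of $\Delta_j$ tend to the $\alpha_i$. The last one is at most $\gamma_j\le1$, because $\gamma_j$ is a diagonal entry of $WM_jW$.

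\subsection{The response to a constant input}
Truncation to $r$ states removes from $WM_jW$ the spectral component of its smallest eigenvalue. This eigenvalue is simple and equals $\gamma_j+O(\eta^2)$. Its unit eigenvector is $(-\eta\Sigma^{1/2}v_j,1)+O(\eta^2)$, where $v_j=(\Sigma-\gamma_j\I)^{-1}\1$. So in the truncated system $M_j$ is replaced by
\[
\wh M_j=\begin{pmatrix}\I-\eta^2(K+\gamma_jv_jv_j^*)+O(\eta^3)&\eta(\1+\gamma_jv_j)+O(\eta^2)\\ \eta(\1+\gamma_jv_j)^*+O(\eta^2)&O(\eta^2)\end{pmatrix}.
\]
Put $L=K+\frac1m\sum_{j=1}^m\gamma_jv_jv_j^*$ and $a=\1+\frac1m\sum_{j=1}^m\gamma_jv_j$. With the input $u_{2j}=1$, one period of the truncated system acts on the state by
\[
x\mapsto\bigl(\I-m\eta^2L+O(\eta^3)\bigr)x+m\eta a+O(\eta^2).
\]
For small $\eta$ this is a strict contraction. Hence the states at even times converge to a periodic orbit, along which they equal $\eta^{-1}L^{-1}a+O(1)$. The mean of $\wh y_{2j+1}$ on this orbit is $\La L^{-1}a,a\Ra+O(\eta)$. In the same way, the limiting mean of $y_{2j+1}$ is $\La K^{-1}\1,\1\Ra+\frac1m\sum_j\gamma_j+O(\eta)$.

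Take $u_{2j}=1$ for $j$ in a long interval, and pair $(T-\wh T)u$ with the indicator of the corresponding odd times. Letting the length of the interval tend to infinity, we get
\begin{equation}\label{deficit}
\|T-\wh T\|\ge d-O(\eta),\qquad d:=\La K^{-1}\1,\1\Ra+\frac1m\sum_{j=1}^m\gamma_j-\La L^{-1}a,a\Ra .
\end{equation}
Let $x^0=K^{-1}\1$ and $x=L^{-1}a$. Since $\La L^{-1}a,a\Ra=2\La a,x\Ra-\La Lx,x\Ra$, we have
\begin{equation}\label{d}
d=\La K(x-x^0),x-x^0\Ra+\frac1m\sum_{j=1}^m\gamma_j\bigl(1-\La v_j,x\Ra\bigr)^2 .
\end{equation}

\subsection{An interpolation estimate}
We use the space $H^2$ of the right half-plane, normalized so that its reproducing kernel is $1/(z+\bar w)$. For $\xi\in\R^r$ let $R_\xi(z)=\sum_i\xi_i/(\alpha_i-z)$, and let $\Theta(z)=\prod_i(z-\alpha_i)/(z+\alpha_i)$. The function $1-R_{x^0}$ vanishes at all points $-\alpha_i$ and equals $1$ at infinity. Therefore
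\begin{equation}\label{x0}
1-R_{x^0}=1/\Theta .
\end{equation}
The function $f=\Theta R_{x-x^0}$ belongs to $H^2$. It satisfies $\|f\|^2=\La K(x-x^0),x-x^0\Ra$ and $1-f=\Theta(1-R_x)$. Moreover, $R_x(\gamma_j)=\La v_j,x\Ra$ and $|\Theta(\gamma_j)|\le e^{-2\gamma_j\kappa}\le e^{-\kappa}$. So \eqref{d} implies
\begin{equation}\label{f}
\|f\|\le\sqrt d,\qquad |1-f(\gamma_j)|\le e^{-\kappa}\sqrt{2md}.
\end{equation}

Expand in partial fractions:
\[
\psi(z):=1-\prod_{j=1}^m\frac{z-\gamma_j}{z+\gamma_j}=\sum_{j=1}^m\frac{c_j}{z+\gamma_j},\qquad
c_j=2\gamma_j\prod_{l\ne j}\frac{\gamma_j+\gamma_l}{\gamma_j-\gamma_l}.
\]
Since $\psi(\gamma_j)=1$, we have $\|\psi\|^2=\sum_jc_j$. The behavior at infinity shows that this sum is $\tau:=2\sum_j\gamma_j\ge3m/2$. Also
\[
\sum_j|c_j|\le\sum_j\frac{2(4m)^{m-1}}{(j-1)!\,(m-j)!}=\frac{2(8m)^{m-1}}{(m-1)!}\le2(8e)^{m-1}\le2e^\kappa .
\]
By \eqref{f},
\[
\tau=\La f,\psi\Ra+\sum_jc_j\bigl(1-f(\gamma_j)\bigr)\le\sqrt{d\tau}+2\sqrt{2md}\le\Bigl(1+\frac4{\sqrt3}\Bigr)\sqrt{d\tau}.
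\]
Hence $d\ge\tau/11>m/8>(1+\kappa)/40$. In view of \eqref{deficit}, Theorem \ref{sharp} follows on taking $\eta$ small. \hfill\qed

\begin{rem*}
The contribution of the discarded values to \eqref{main2} is already needed for time-invariant systems, as is well known. Indeed, \eqref{x0} holds for any distinct positive $\alpha_i$, and at infinity it gives $\La K^{-1}\1,\1\Ra=2\sum_i\alpha_i$. So the time-invariant system with coefficients $A,B,B^*,0$ has norm at least $2\sum_i\alpha_i-O(\eta)$. Taking the direct sum of the two examples, we see that for any prescribed list of distinct singular values, \eqref{main2} is attained within an absolute factor, after perturbing the list slightly and adding to it one value not exceeding $\gamma$.
\end{rem*}

\section{Recovering the sum of the discarded values}

In this section we prove Theorem \ref{tail}. We write $\sigma_i(X)$ for the singular values of a matrix $X$, and put $\|X\|_H=\sup_t\|H_t(X)\|\le\|X\|$.

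\subsection{Reduction to finite matrices}
Keep the steps $-L\le t<L$ of the system. Add an initial step from the zero state space with $B=\Sigma_{-L}^{1/2}$, and a final step to the zero state space with $C=\Sigma_L^{1/2}$. The resulting finite system is exactly balanced with the same $\Sigma_t$, $|t|\le L$, and its matrix agrees with $T$ on the window $[-L,L)$. If the theorem holds for these systems, their error matrices converge entrywise along a subsequence as $L\to\infty$. Upper bounds for norms and ranks survive such limits. So from now on all matrices are finite.

\subsection{Two lemmas}
The first lemma is another consequence of \eqref{mu}.

\begin{lm}\label{l:trace}
For every lower triangular $X$ there is a block diagonal $D$ such that
\[
\|X+D\|\le\tau:=2\max_t\sum_i\sigma_i(H_t(X)) .
\]
\end{lm}

\begin{proof}
Assume that $\tau>0$, take an exactly balanced realization of $X$, and let $\mu=\mu_{t,v}$. Suppose that $\mu\ne0$, and put
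\[
F(z)=\int\frac{\dd\mu(\lambda)}{z+\lambda}=\frac{m_0}z-\frac{m_1}{z^2}+\dots,\qquad m_j=\int\lambda^j\,\dd\mu .
\]
By \eqref{mu}, $\re F(i\omega)=\int g_{\omega^2}\,\dd\mu\ge0$. Hence $\re F>0$ in the open right half-plane, and $m_0=\frac1\pi\int_\R\re F(i\omega)\,\dd\omega>0$. Thus
\[
F(z)=m_0\prod_l(z+\zeta_l)\Big/\prod_{\lambda\in\Lambda_t}(z+\lambda),\qquad \re\zeta_l\ge0 ,
\]
and so $m_1=m_0\bigl(\sum\lambda-\sum\zeta_l\bigr)\le\tau m_0$. This inequality also holds when $\mu=0$. Together with \eqref{mu} it gives $A_t^*A_t+\tau^{-1}C_t^*C_t\le\I$.

The conditions \eqref{bal} are invariant under replacing $(A_t,B_t,C_t,\Sigma_t,\Sigma_{t+1})$ by $(A_t^*,C_t^*,B_t^*,\Sigma_{t+1},\Sigma_t)$. So we also have $A_tA_t^*+\tau^{-1}B_tB_t^*\le\I$.

Parrott's theorem \cite{Parrott} states that if the first row and the first column of a $2\times2$ block matrix are contractions, then the remaining block can be chosen to make the whole matrix a contraction. So for some $D_t'$ the matrix
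\[
\begin{pmatrix}A_t&\tau^{-1/2}B_t\\ \tau^{-1/2}C_t&\tau^{-1}D_t'\end{pmatrix}
\]
is a contraction. With $D_t'$ in place of $D_t$, the system satisfies $\|x_{t+1}\|^2+\tau^{-1}\|y_t\|^2\le\|x_t\|^2+\tau\|u_t\|^2$. It remains to sum in $t$.
\end{proof}

\begin{lm}\label{l:aak}
Let $T$ be lower triangular, and suppose that $\gamma>0$ is not a singular value of any $H_t(T)$. Let $r_t$ be the number of singular values of $H_t(T)$ greater than $\gamma$. Then $T=T_1+F+E$, where $\|E\|\le\gamma$, the matrix $T_1$ is lower triangular of order at most $r_t$ at time $t$, and $F$ is strictly upper triangular with
\[
\sigma_i(H_t(F^*))\le\sigma_{r_t+i}(H_t(T))\qquad\text{for all }i\ge1\text{ and all }t .
\]
\end{lm}

\begin{proof}
Let $\gamma=1$, and take an exactly balanced realization with steps $0\le t<L$ and $n_0=n_L=0$. The Hermitian matrix
\[
\cG_t=\begin{pmatrix}\Sigma_t&\I\\ \I&\Sigma_t\end{pmatrix}
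\]
has $n_t+r_t$ positive and $n_t-r_t$ negative eigenvalues. Adding zero rows and columns to $T$, to be deleted at the end, we arrange that $\dim U_t-\dim Y_t=2r_{t+1}-2r_t$. Then the form
\begin{equation}\label{form}
\La\cG_t^{-1}z,z\Ra+\|u\|^2-\La\cG_{t+1}^{-1}z',z'\Ra-\|y\|^2
\end{equation}
on $\F^{2n_t}\oplus U_t\oplus\F^{2n_{t+1}}\oplus Y_t$ is nondegenerate and has equally many positive and negative squares.

Consider the subspace of all vectors
\[
(z,u,z',y)=\bigl(\cG_t(A_t^*\zeta,\xi),\ B_t^*\zeta,\ \cG_{t+1}(\zeta,A_t\xi),\ C_t\xi\bigr),\qquad \xi\in\F^{n_t},\ \zeta\in\F^{n_{t+1}} .
\]
Write $z=(x,q)$ and $z'=(x',q')$. A vector is orthogonal to this subspace with respect to \eqref{form} if and only if
\begin{equation}\label{rec}
x'=A_tx+B_tu,\qquad q=A_t^*q'+C_t^*y .
\end{equation}
The equalities in \eqref{bal} show that the vectors of the subspace themselves satisfy \eqref{rec}. So the form vanishes on it. Extend it to a subspace $\cL_t$ of half the total dimension on which the form vanishes. All vectors of $\cL_t$ satisfy \eqref{rec}.

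Consider the sequences with $(z_t,u_t,z_{t+1},y_t)\in\cL_t$ for all $t$. They form a space of dimension at least
\[
\sum_t\dim\cL_t-\sum_t2n_t=\sum_t\dim U_t=\sum_t\dim Y_t .
\]
For each such sequence, \eqref{rec} gives $x_t=\cR_tu$ and $q_t=\cO_t^*y_{\ge t}$, while summing \eqref{form} gives
\begin{align}\label{energy}
\|y_{\ge t}\|^2-\|u_{\ge t}\|^2&=\La\cG_t^{-1}z_t,z_t\Ra\\
\notag&=\La\Sigma_t^{-1}q_t,q_t\Ra+\La(\Sigma_t-\Sigma_t^{-1})^{-1}w_t,w_t\Ra ,
\end{align}
where $w_t=x_t-\Sigma_t^{-1}q_t$. In particular $\|y\|=\|u\|$, so $u$ determines the whole sequence. By the dimension count every $u$ occurs. Hence $y=Eu$ defines a unitary matrix $E$.

Let $u$ be supported on times $<t$. The operator $\cO_t\Sigma_t^{-1}\cO_t^*$ is an orthogonal projection, so \eqref{energy} becomes
\[
\|y_{\ge t}-\cO_t\Sigma_t^{-1}q_t\|^2=\La(\Sigma_t-\Sigma_t^{-1})^{-1}w_t,w_t\Ra .
\]
The form on the right is nondegenerate, has $r_t$ positive squares, and is nonnegative on the range of $u\mapsto w_t$. So this range has dimension at most $r_t$. If $w_t=0$, then $y_{\ge t}=\cO_tx_t=H_t(T)u$. We conclude that $\rank H_t(T-E)\le r_t$. Let $T_1$ be the lower triangular part of $T-E$, including the diagonal, and let $F$ be the rest.

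Split the rows and the columns of $E$ at time $t$ to get blocks $E_{jl}$, with $E_{21}=H_t(E)$. Then $H_t(F^*)=-E_{12}^*$. The block $E_{11}$ has $2r_t$ more columns than rows. Since $E_{21}^*E_{21}=\I-E_{11}^*E_{11}$ and $E_{12}E_{12}^*=\I-E_{11}E_{11}^*$, we get
\[
\sigma_i(E_{12})=\sigma_{2r_t+i}(E_{21})\le\sigma_{r_t+i}(H_t(T)) .
\]
The last inequality holds because $H_t(T)-E_{21}$ has rank at most $r_t$.
\end{proof}

\subsection{Approximation with a given threshold}
Apply Lemma \ref{l:aak} to $T$ and Lemma \ref{l:trace} to $F^*$. The matrix $S=T_1-D^*$ satisfies $T-S=E+(F^*+D)^*$. This proves statement (i) of Theorem \ref{tail}, and shows in addition that
\begin{equation}\label{hank}
\|T-S\|_H\le\gamma .
\end{equation}
If $\gamma$ is one of the singular values, we use thresholds decreasing to $\gamma$ and pass to a convergent subsequence.

\subsection{Approximation with a given order}

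\begin{lm}\label{l:order}
Let $T$ be lower triangular of order at most $n$. Let $r<n$ and $\max_t\sigma_{r+1}(H_t(T))<\gamma$. Then there is a lower triangular $S$ of order at most $r$ with
\[
\|T-S\|_H\le3\gamma,\qquad \|T-S\|\le5(n-r)\gamma .
\]
\end{lm}

\begin{proof}
Decreasing $\gamma$ slightly if necessary, apply Lemma \ref{l:aak} to $T$. We have $r_t\le r$ and $\|F^*\|_H<\gamma$. Apply the lemma again to $F^*$; this time the lower triangular term has order $0$, so it is block diagonal. Taking adjoints, we arrive at
\[
T=T_1+G+E',\qquad \|E'\|\le2\gamma ,
\]
where $G$ is lower triangular of order $m_t\le n-r_t$, and $\|G\|_H<\gamma$.

Put $l=n-r$ and take an exactly balanced realization of $G$. Going backward in time, choose subspaces $X_t\subset\F^{m_t}$ of codimension $\min\{l,m_t\}$ with $A_tX_t\subset X_{t+1}$. This is possible because the preimage of $X_{t+1}$ has codimension at most $\min\{l,m_t\}$.

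Add an input $v_t\in X_{t+1}$, which enters the state equation as the term $Mv_t$, where $M>0$. The new operator $\wt G$ has Hankel operators $(H_t(G),\,MH_t')$ of rank $m_t$, where $H_t'$ has range $\cO_tX_t$ and hence rank $\dim X_t$. For large $M$, at least $\dim X_t$ singular values of $H_t(\wt G)$ exceed $\gamma$. All the others are at most $\|G\|_H<\gamma$, and at most $l$ of them are nonzero.

Apply statement (i) and \eqref{hank} to $\wt G$, and delete the added columns. We get a lower triangular $G_1$ of order at most $\dim X_t\le r-r_t$, with $\|G-G_1\|_H\le\gamma$ and $\|G-G_1\|\le(1+2l)\gamma$. Take $S=T_1+G_1$.
\end{proof}

We can now prove statement (ii) of Theorem \ref{tail}. Let $\sigma_i^*=\max_t\sigma_i(t)$. We may assume that $\sigma_{r+1}^*>0$. For $j\in\Z$ put
\[
\theta_j=7^{-j}\sigma_{r+1}^*,\qquad d_j=r+\#\{i>r:\sigma_i^*>\theta_j\},
\]
so that $d_0=r$. By downward induction we construct lower triangular matrices $S_j$ of order at most $d_j$ with $\|T-S_j\|_H<\theta_{j-1}$. For large $j$ take $S_j=T$.

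Suppose that $S_{j+1}$ has been constructed. If $d_j=d_{j+1}$, take $S_j=S_{j+1}$. Otherwise note that
\[
\sigma_{d_j+1}(H_t(S_{j+1}))\le\sigma_{d_j+1}^*+\|T-S_{j+1}\|_H<2\theta_j ,
\]
and obtain $S_j$ by applying Lemma \ref{l:order} to $S_{j+1}$ with $\gamma=2\theta_j$. Then $\|T-S_j\|_H<\theta_j+6\theta_j=\theta_{j-1}$, and
\[
\|S_{j+1}-S_j\|\le10\,\theta_j(d_{j+1}-d_j)\le70\sum_{d_j<i\le d_{j+1}}\sigma_i^* .
\]
Summing over $j\ge0$ shows that $S=S_0$ has the required properties. \hfill\qed

\end{document}
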